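\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\zz{{\mathbb{Z}}}
\def\qq{{\mathbb{Q}}}
\def\ff{{\mathbb{F}}}
\def\RR{{\mathcal{R}}}
\def\ccc{{\mathcal{C}}}
\def\del{{\partial}}
\def\tt{{\mathfrak{t}}}
\def\ss{{\mathfrak{s}}}
\def\uu{{\mathfrak{u}}}
\def\spc{{\operatorname{Spin^c}}}
\def\sgn{{\operatorname{sgn}}}
\def\lk{{\operatorname{lk}}}
\def\fin{{\hfill \square}}

\begin{document}

\title[Whitehead doubles and the real Fr\o yshov invariant]{Whitehead doubles and the real Fr\o yshov invariant of double branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konno, Miyazawa and Taniguchi used the covering involution on the double branched cover of a knot to define a concordance homomorphism $\delta_R$. We show that its value on the positive untwisted Whitehead double of any knot $K$ is $-V_0(K)$. Thus the double has infinite order in the smooth concordance group whenever $\nu^+(K)>0$. This extends the theorem of Manolescu and Owens for $\tau(K)>0$, and applies to doubles for which their invariant $\delta$, the knot Floer complex and the Rasmussen invariants give no obstruction. When $\nu^+(K)=0$, we prove that the correction terms of all cyclic branched covers of the double vanish. We also determine $\delta_R$ up to a bounded error for many satellites of even winding number.
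\end{abstract}

\maketitle

\section{Introduction}

In \cite{MO}, Manolescu and Owens defined a homomorphism $\delta(K)=2d(\Sigma(K),\tt_0)$ on the smooth concordance group $\ccc$, using the correction term of the double branched cover $\Sigma(K)$ in its Spin structure $\tt_0$. They applied it to the following conjecture \cite[Problem 1.38]{Ki} about the untwisted, positively clasped Whitehead double $Wh(K)$.

\begin{conjecture}
\label{conj}
If $Wh(K)$ is smoothly slice, then so is $K$.
\end{conjecture}

Their theorem states that $\delta(Wh(K))\leq 0$, with strict inequality if $\tau(K)>0$. In terms of the nonnegative integers $V_i(K)$ which govern the correction terms of surgeries on $K$, their proof gives
\begin{equation}
\label{mo}
\delta(Wh(K))=-4V_0(K\# K^r),
\end{equation}
where $K^r$ is the reverse of $K$. The knot appears twice because $\Sigma(Wh(K))$ contains two copies of its exterior.

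In this paper we use the covering involution, which exchanges the two copies, to recover information about $K$ itself. Our tool is the real Fr\o yshov invariant $\delta_R:\ccc\to\frac1{16}\zz$ of Konno, Miyazawa and Taniguchi \cite{KMT}. This is a homomorphism, and $8\delta_R=\delta$ for two-bridge knots. Our main result is:

\begin{theorem}
\label{main}
For every knot $K$ we have $\delta_R(Wh(K))=-V_0(K)$.
\end{theorem}

The invariant $\nu^+(K)$ of Hom and Wu \cite{HW} is the least $i\geq 0$ with $V_i(K)=0$, and it satisfies $\tau\leq\nu^+$. We obtain:

\begin{corollary}
\label{coro}
If $\nu^+(K)>0$, then $Wh(K)$ has infinite order in $\ccc$.
\end{corollary}

Let us compare this with the earlier criteria from Heegaard Floer theory. Hedden \cite{He} proved that $\tau(Wh(K))$ is $1$ if $\tau(K)>0$ and is $0$ otherwise. In the second case the knot Floer complex of $Wh(K)$ is stably equivalent to that of the unknot, by Sato's classification for genus one knots \cite{Sa2}. Dai, Hedden, Mallick and Stoffregen \cite{DHMS} found independent families of doubles, some with $\tau(K)\leq0$, using the involutive Floer homology of $\Sigma(Wh(K))$. Like (\ref{mo}), their obstruction requires $V_0(K\#K^r)>0$. Since $\tau$ is additive and $V_0$ is subadditive, we have
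$$\tau(K)>0\ \Longrightarrow\ V_0(K\#K^r)>0\ \Longrightarrow\ \nu^+(K)>0,$$
so Corollary~\ref{coro} includes all these criteria for nonsliceness. It is strictly stronger. For example, it applies to $K=T(4,5)\#-2T(3,4)$, which has $V_0(K\#K^r)=0$.

There are also criteria of a different kind, coming from instantons \cite{HK}, \cite{NST} and from the Rasmussen invariants over various fields \cite{LN}, \cite{LZ}. We do not compare our result with the former, but we can make the latter vanish too:

\begin{theorem}
\label{examples}
There are knots $K$ with $V_0(K)$ arbitrarily large such that $\delta(Wh(K))=0$, the knot Floer complex of $Wh(K)$ is stably equivalent to that of the unknot, and all integer-valued slice-torus invariants vanish on $Wh(K)$.
\end{theorem}

Using both signs of the clasp, we get a version of Conjecture~\ref{conj} at the level of knot Floer homology. Formula (\ref{mo}) gives the corresponding conclusion only for $K\#K^r$.

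\begin{corollary}
\label{both}
Suppose that the positive and the negative untwisted doubles of $K$ both have finite order in $\ccc$. Then the knot Floer complex of $K$ is stably equivalent to that of the unknot.
\end{corollary}

We do not settle Conjecture~\ref{conj}. In particular, our results do not decide whether the positive doubles of the left-handed trefoil and of the figure-eight knot are slice. However, the hypothesis of Corollary~\ref{coro} is the best that correction terms of cyclic branched covers can give, including the invariants of Jabuka \cite{Ja} and their real analogs. Let $\Sigma_n$ denote the $n$-fold cyclic branched cover, which for a Whitehead double is an integral homology sphere.

\begin{theorem}
\label{sharp}
For every knot $K$ and every $n\geq2$,
$$-2nV_0(K)\leq d(\Sigma_n(Wh(K)))\leq0.$$
If $n$ is even and $\iota$ is the deck transformation of order two, then also
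$$-\tfrac n2V_0(K)\leq\delta_R(\Sigma_n(Wh(K)),\iota)\leq0.$$
In particular, all these invariants vanish when $\nu^+(K)=0$.
\end{theorem}

Finally, Theorem~\ref{main} holds up to a bounded error for many other satellites. Let $P$ be a pattern of even winding number and let $U$ be the unknot. The meridian of the solid torus has two lifts to $\Sigma(P(U))$, and we denote their linking number by $k(P)\in\qq$. The condition $k(P)\neq0$ comes from the work of Hedden and Pinz\'on-Caicedo \cite{HP}.

\begin{theorem}
\label{general}
Let $P$ be a pattern of even winding number with $k(P)\neq0$. There is a constant $C$, depending only on $P$, such that for all knots $K$,
$$\begin{cases}|\delta_R(P(K))+V_0(K)|\leq C&\text{if }k(P)>0,\\ |\delta_R(P(K))-V_0(-K)|\leq C&\text{if }k(P)<0.\end{cases}$$
\end{theorem}

Real Seiberg--Witten theory was applied to cables of the figure-eight knot by Kang, Park and Taniguchi \cite{KPT1}, and to satellites of odd winding number by Miyazawa, Park and Taniguchi \cite{MPT}. For even winding number, including Whitehead doubles, Lipshitz and Ozsv\'ath \cite{LO} gave satellite formulas for the hat version of real Heegaard Floer homology. Our cobordisms are of the kind used in \cite{HK} and \cite{HP}. The point is that the cobordism of Proposition~\ref{upper} is indefinite, so it gives no inequality for $d$, but the part of its homology on which the involution acts by $-1$ is negative definite.

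\section{General facts}

We work in the smooth category, and all Floer homologies have coefficients in $\ff=\zz/2$. We write $-K$ for the reversed mirror of $K$, $E(K)$ for its exterior, and $K_{p/q}$ for the result of $p/q$ surgery on $K$. The signature of a four-manifold $W$ is $\sgn(W)$.

\subsection{Correction terms of surgeries}
Ni and Wu \cite{NW} proved that for coprime $p,q>0$ and $0\leq i<p$,
\begin{equation}
\label{niwu}
d(K_{p/q},i)=d(U_{p/q},i)-2\max\{V_{\lfloor i/q\rfloor}(K),V_{\lfloor(p+q-1-i)/q\rfloor}(K)\}.
\end{equation}
We have $V_j-1\leq V_{j+1}\leq V_j$. In particular $d(K_{1/q})=-2V_0(K)$ for all $q>0$. We will also use the inequality $V_0(K\#K')\leq V_0(K)+V_0(K')$ from \cite[Proposition 6.1]{BCG}, and the fact that $V_0(K\#K^r)=V_0(K\#K)$.

\subsection{The real Fr\o yshov invariant}
The involutions $\iota$ that we consider on three- and four-manifolds preserve orientation and, except in the proof of Proposition~\ref{swap}, have nonempty fixed set of codimension two. A $\spc$ structure $\ss$ is called \emph{real} if $\iota^*\ss\cong\bar\ss$.

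A real $\spc$ structure $\tt$ on a rational homology sphere $Y$ gives an involution $I$ on Manolescu's Floer spectrum $SWF(Y,\tt)$ \cite{Ma}. The $I$-fixed part retains an action of $\{\pm1\}\subset S^1$, so its Borel cohomology is a module over $\ff[w]$, with $\deg w=1$. The invariant $\delta_R(Y,\tt,\iota)$ is half the lowest degree of an element that is not $w$-torsion. We drop $\tt$ and $\iota$ from the notation when they are clear.

\begin{theorem}[{\cite[Sections 3 and 4]{KMT}}]
\label{kmt}
The invariant $\delta_R$ has the following properties.

(a) Let $W$ be a connected cobordism between rational homology spheres $Y_0$ and $Y_1$, with $b_1(W)=0$, equipped with an involution $\iota$ preserving each $Y_j$ and with a real $\spc$ structure $\ss$. If the intersection form is negative definite on the $(-1)$-eigenspace of $\iota_*$ in $H_2(W;\qq)$, then
$$\delta_R(Y_0,\ss|_{Y_0})+\frac{c_1(\ss)^2-\sgn(W)}{16}\leq\delta_R(Y_1,\ss|_{Y_1}).$$

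(b) It is additive under equivariant connected sums at fixed points, and vanishes for $S^3$ with its standard involution.

(c) The formula $\delta_R(K)=\delta_R(\Sigma(K),\tt_0)$ defines a homomorphism $\ccc\to\frac1{16}\zz$.
\end{theorem}

Let $DY=Y\#Y$ denote the double cover of $Y$ branched along an unknot in a ball, taken to be trivial outside the ball. The involution exchanges the summands, and the real $\spc$ structures are those of the form $\tt\#\bar\tt$. For integral homology spheres the following computation appears in \cite[Section 5]{KPT2}. We include the argument, which is the same in general.

\begin{proposition}
\label{swap}
For any rational homology sphere $Y$ and any $\spc$ structure $\tt$ on it, $\delta_R(DY,\tt\#\bar\tt)=\frac12d(Y,\tt)$.
\end{proposition}

\noindent{\bf Proof.} First consider $(Y,\tt)\sqcup(Y,\bar\tt)$, with the involution exchanging the components. An $I$-invariant configuration is determined by its restriction to the first component, and this restriction is arbitrary. Hence the $I$-fixed part of the Floer spectrum is $X=SWF(Y,\tt)$, with the action restricted from $S^1$ to $\{\pm1\}$.

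Let $Z$ be the double cover of $Y\times[0,1]$ branched along the standard disk bounded by the unknot in $Y\times\{1\}$. This is the one-handle cobordism from $Y\sqcup Y$ to $DY$, and $\tt\sqcup\bar\tt$ extends to a real $\spc$ structure on it. The relative Bauer--Furuta maps of $Z$ and of its reverse \cite{Ma}, \cite{Kh} are $I$-equivariant, as in the proof of Theorem~\ref{kmt}(b). Since $b_1(Z)=b_2(Z)=0$, they preserve degrees, and on reducible configurations they are induced by linear isomorphisms. After taking $I$-fixed parts, the localization theorem shows that both maps are isomorphisms on Borel cohomology with $w$ inverted. Thus $2\delta_R(DY,\tt\#\bar\tt)$ is the lowest degree of a nontorsion element of $\tilde H^*_{\{\pm1\}}(X)$.

By the Leray--Hirsch theorem,
$$\tilde H^*_{\{\pm1\}}(X)=\tilde H^*_{S^1}(X)\oplus w\cdot\tilde H^*_{S^1}(X),$$
and $w^2$ acts as the generator of $H^2(BS^1)$. So the lowest nontorsion degree is the same for $\{\pm1\}$ as for $S^1$. The latter equals $d(Y,\tt)$, by the isomorphisms between the Borel homology of $SWF$, monopole Floer homology and Heegaard Floer homology \cite{LM}, \cite{Ta}, \cite{CGH}, \cite{KLT}, which respect absolute gradings \cite{CG}, \cite{Ra}. $\fin$

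\subsection{Lifting a two-handle}
Let $J\subset S^3$ be a knot, and let $c$ be a framed, oriented knot in its complement with $\lk(c,J)$ even. Attach a two-handle to $S^3\times[0,1]$ along $c$, and let $W$ be the double cover branched along $J\times[0,1]$. Then $W$ is obtained from $\Sigma(J)\times[0,1]$ by attaching handles along the two lifts $c_1,c_2$ of $c$. Their rational linking matrix has the form
$$Q=\begin{pmatrix}a&b\\b&a\end{pmatrix}.$$
Lifting a Seifert surface for $c$ shows that $a+b$ is the framing of $c$.

\begin{lemma}
\label{lift}
Suppose $a\neq\pm b$. Then both ends of $W$ are rational homology spheres, and $b_1(W)=0$. The intersection form has the sign of $a+b$ on the $(+1)$-eigenspace of the involution, and the sign of $a-b$ on the $(-1)$-eigenspace. There is a real $\spc$ structure $\ss$ on $W$ extending $\tt_0$, with
$$c_1(\ss)^2=\frac{2\epsilon}{a-b},\qquad\epsilon\in\{0,1\}.$$
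If $\Sigma(J)$ is an integral homology sphere, then $\epsilon\equiv a\pmod2$.
\end{lemma}

\noindent{\bf Proof.} Cap off the cores of the handles by rational chains in $\Sigma(J)$. This gives a basis $x_1,x_2$ of $H_2(W;\qq)$, exchanged by $\iota$, in which the form is $Q$. The assertions about homology and signs follow.

The group $H_1(W)$ is a quotient of $H_1(\Sigma(J))$, so it has odd order. Hence a $\spc$ structure on $W$ is determined by its first Chern class, which can be any integral lift of $w_2(W)$. The obstruction to extending the Spin structure $\tt_0$ lies in $H^2(W,\Sigma(J);\ff)=\ff^2$. It is $\iota$-invariant, so it equals $(\epsilon,\epsilon)$ for some $\epsilon\in\{0,1\}$. Let $c_1(\ss)$ be the image of $(\epsilon,-\epsilon)\in H^2(W,\Sigma(J);\zz)$. This class is negated by $\iota$, restricts to zero on $\Sigma(J)$, and has square $2\epsilon/(a-b)$. If $\Sigma(J)$ is an integral homology sphere, then $x_1$ is an integral class and $\epsilon\equiv x_1^2=a$. $\fin$

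\section{Whitehead doubles}
\label{sec:wh}

This section contains the proof of Theorem~\ref{main}. We bound $\delta_R(Wh(K))$ from above using $K_1$, and from below using $K_{1/4}$.

We view a pattern $P$ as a link $P(U)\cup\eta$, where $\eta$ is the core of the solid torus $E(U)$. The satellite $P(K)$ is obtained by replacing $E(U)$ with $E(K)$. The meridian $\mu$ and longitude $\lambda$ of $K$ are glued to the longitude $\lambda_\eta$ and meridian $\mu_\eta$ of $\eta$, respectively.

If $n$ divides the winding number, then $\Sigma_n(P(K))$ contains $n$ disjoint copies of $E(K)$. There is a degree one map $E(K)\to E(U)$ which is the identity on the boundary and an isomorphism on homology. Applying it to each copy shows that linking numbers between lifts of curves in the pattern solid torus do not depend on $K$. We will often compute them by taking $K=U$.

\begin{lemma}
\label{slope}
Let $P$ have even winding number, put $k=k(P)$, and let $p,q>0$ be coprime. Apply the construction of Lemma~\ref{lift} to $J=P(K)$ and to the curve $c=p\mu+q\lambda$ on $\del E(K)$, framed by this torus. Then
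$$a+b=pq,\qquad a-b=p(q-2kp).$$
The outgoing end of $W$ is an equivariant connected sum $D(K_{p/q})\#M$, where the manifold $M$ and its involution do not depend on $K$.
\end{lemma}

\noindent{\bf Proof.} The framing of $c$ is $pq$. The lift $c_i$ is homologous to $p$ times the lift of $\mu$ inside the $i$th copy of $E(K)$, so $b=p^2k$. This gives the two formulas.

Surgery along a curve on a separating torus, with the surface framing, produces the connected sum of the Dehn fillings of the two sides along that curve. Here the fillings are $K_{p/q}$ and a filling $L$ of the pattern solid torus. The branch set lies in $L$, and the cover is trivial over the other summand. We take $M$ to be the resulting double branched cover of $L$. $\fin$

\medskip

For the Whitehead pattern, $Wh(U)\cup\eta$ is the Whitehead link. An isotopy exchanges its components, so $\eta$ is the positive Whitehead double of a meridian of the unknot $Wh(U)$. Its two lifts to $\Sigma(Wh(U))=S^3$ meet in two positive clasps. Therefore $k(Wh)=2$.

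\begin{proposition}
\label{upper}
We have $\delta_R(Wh(K))\leq-V_0(K)$.
\end{proposition}

\noindent{\bf Proof.} Take $p=q=1$ in Lemma~\ref{slope}. Then
$$Q=\begin{pmatrix}-1&2\\2&-1\end{pmatrix},\qquad a+b=1,\quad a-b=-3.$$
By Lemma~\ref{lift}, the cobordism $W$ has signature zero, satisfies the hypothesis of Theorem~\ref{kmt}(a), and carries a real $\spc$ structure $\ss$ with $c_1(\ss)^2=-2/3$.

To identify $M$, let $K=U$. Then $c$ is a $+1$-framed unknot that links the pattern solid torus once. Blowing it down puts a left-handed full twist in the solid torus, and turns $Wh(U)$ into the right-handed trefoil. Thus $M=\Sigma(T(2,3))=U_3$. Let $\uu=\ss|_M$. Since $c_1(\ss)^2$ is not an integer and the other summands of $\del W$ are integral homology spheres, $\uu$ is one of the two $\spc$ structures on $M$ that are not Spin. Theorem~\ref{kmt}(a),(b) and Proposition~\ref{swap} give
\begin{equation}
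\label{first}
\delta_R(Wh(K))-\tfrac1{24}\leq\tfrac12d(K_1)+\delta_R(M,\uu)=-V_0(K)+\delta_R(M,\uu).
\end{equation}

The trefoil bounds a M\"obius band in $S^3$. The double cover of $B^4$ branched along a pushoff of this band is a disk bundle over $S^2$. Its boundary is $U_3$, so its Euler number is $3$. Removing an invariant ball around a fixed point and reversing orientation, we get a cobordism from $M$ to $S^3$ with intersection form $\langle-3\rangle$. The involution acts by $-1$ on its second cohomology, because the quotient is $S^3\times[0,1]$. Hence all its $\spc$ structures are real. The two with $c_1^2=-1/3$ restrict to the two structures on $M$ that are not Spin. By Theorem~\ref{kmt}(a),
$$\delta_R(M,\uu)+\frac{-1/3+1}{16}\leq0.$$
So $\delta_R(M,\uu)\leq-1/24$, and (\ref{first}) gives the result. $\fin$

\medskip

For $n=2$, the next construction is essentially one of the cobordisms of Hedden and Kirk \cite{HK}.

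\begin{lemma}
\label{quarter}
For $n\geq2$ there is a $\zz/n$-equivariant cobordism $Z_n$ from $\#^nK_{1/4}$ to $\Sigma_n(Wh(K))$, where the first manifold is regarded as the cyclic cover of $K_{1/4}$ branched along an unknot in a ball. It has $H_1(Z_n)=0$, and $H_2(Z_n)$ has an orthogonal basis of $n$ classes of square $-1$ which are permuted cyclically.
\end{lemma}

\noindent{\bf Proof.} Draw the Whitehead link so that $\eta$ has the clasp. At one of the two positive crossings of this clasp, choose a small circle $\gamma$ around the two strands with $\lk(\gamma,\eta)=2$. It lies in a ball disjoint from $Wh(U)$.

Surgery on $\gamma$ with framing $+1$ inserts a left-handed full twist in the two strands. This changes the crossing, so the Whitehead link becomes the unlink. It also lowers the framing of $\eta$ by $\lk(\gamma,\eta)^2=4$. After the surgery, the exterior of $\eta$ is therefore a solid torus with meridian $\lambda_\eta+4\mu_\eta$, and the other component is an unknot in a ball in this solid torus. When we glue in $E(K)$, that meridian is identified with $\mu+4\lambda$. Thus $+1$ surgery on $\gamma$ turns $(S^3,Wh(K))$ into $K_{1/4}$ with an unknot in a ball.

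Take the $n$-fold cyclic cover of the trace of this surgery, branched along $Wh(K)\times[0,1]$. It consists of $n$ two-handles attached to $\Sigma_n(Wh(K))$ along the lifts of $\gamma$. Their linking matrix is the identity, because for $K=U$ they lie in disjoint balls. Reversing orientation gives $Z_n$. $\fin$

\medskip

\noindent{\bf Proof of Theorem~\ref{main}.} Let $\ss$ be the $\spc$ structure on $Z_2$ whose first Chern class takes the values $1$ and $-1$ on the two basis elements. It is real, and $c_1(\ss)^2=-2=\sgn(Z_2)$. By Proposition~\ref{swap} and Theorem~\ref{kmt}(a),
$$-V_0(K)=\tfrac12d(K_{1/4})=\delta_R(D(K_{1/4}))\leq\delta_R(Wh(K)).$$
Proposition~\ref{upper} is the opposite inequality. $\fin$

\medskip

\noindent{\bf Proof of Corollaries~\ref{coro} and \ref{both}.} The homomorphism $\delta_R$ vanishes on knots of finite order, which gives Corollary~\ref{coro}. The negative double of $K$ is $-Wh(-K)$, so its invariant is $V_0(-K)$. If both doubles have finite order, then $V_0(K)=V_0(-K)=0$. By \cite[Proposition 3.11]{Ho}, this implies that $CFK^\infty(K)$ is filtered homotopy equivalent to the sum of $CFK^\infty(U)$ and an acyclic complex. $\fin$

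\section{Higher cyclic covers}

In this section we prove Theorem~\ref{sharp}. Write $\Sigma_n=\Sigma_n(Wh(K))$. Recall from \cite{OS1} that a negative definite cobordism from $Y_0$ to $Y_1$, between integral homology spheres, gives $d(Y_0)\leq d(Y_1)$. Applying this to $Z_n$, we get
$$-2nV_0(K)=d(\#^nK_{1/4})\leq d(\Sigma_n).$$

For the upper bound, let $\gamma'$ be the circle around the clasp of $Wh(K)$ with $\lk(\gamma',Wh(K))=0$. Surgery on $\gamma'$ with framing $-1$ undoes the clasp and unknots $Wh(K)$. The cyclic branched cover of the trace is a cobordism $Z'_n$ from $\Sigma_n$ to $S^3$, made of $n$ two-handles that are permuted cyclically. The link $Wh(U)\cup\gamma'$ is trivial, since it is obtained from a two-component sublink of the Borromean rings by twisting along $\gamma'$. So the linking matrix of the handles is minus the identity, and $d(\Sigma_n)\leq0$.

Now let $n$ be even. On each of $Z_n$ and $Z'_n$, choose the $\spc$ structure whose first Chern class is $1$ on the first $n/2$ basis elements and $-1$ on the others. It is real for the deck transformation of order two, and $c_1^2=-n$ is the signature. With this involution, $\#^nK_{1/4}$ is $D(\#^{n/2}K_{1/4})$. Theorem~\ref{kmt}(a) and Proposition~\ref{swap} give
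$$-\tfrac n2V_0(K)\leq\delta_R(\Sigma_n,\iota)\leq\delta_R(S^3)=0,$$
which completes the proof.

\section{Sums of torus knots}

In this section we prove Theorem~\ref{examples}. The main step is to find knots for which $V_0(K)$ is large and $V_0(K\#K)$ is zero.

\subsection{Staircases}
Let $\RR=\ff[u,v]$, with $u$ and $v$ in bigradings $(-2,0)$ and $(0,-2)$. Let $C(K)$ be the knot Floer complex over $\RR$. Connected sums correspond to tensor products and mirrors to duals. The number $V_0(K)$ is the least $j$ such that some cycle of bigrading $(-2j,-2j)$ is nonzero in homology after inverting $uv$.

We identify a point $(x,y)$ with the monomial $u^xv^y$. Consider a finite sequence of points with $x$ strictly increasing and $y$ strictly decreasing. Its \emph{staircase} is the minimal free resolution of the ideal that they generate. It has one generator (a vertex) for each point, and one generator (an edge) for each pair of consecutive points. We grade it so that the augmentation to $\RR$ preserves bigradings.

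A tensor product of staircases also has an augmentation. Its image is the product of the ideals, and it becomes a homotopy equivalence after inverting $uv$. So if $C(K)$ is such a product, then $V_0(K)$ is the least $j$ for which $(uv)^j$ lies in the product ideal.

Fix an even number $m\geq2$ and put $n=2m$. By \cite{OS2}, the complexes of $A=T(n,n+1)$ and $B=T(n-1,n)$ are the staircases with vertices
\begin{align*}
a_i&=\left(\tbinom{i+1}2,\tbinom{n-i}2\right),&0&\leq i\leq n-1,\\
b_i&=\left(\tbinom{i+1}2,\tbinom{n-1-i}2\right),&0&\leq i\leq n-2,
\end{align*}
respectively. Note that
$$a_{i+1}-a_i=(i+1,-(n-1-i)),\qquad b_{i+1}-b_i=(i+1,-(n-2-i)).$$

\begin{proposition}
\label{torus}
The knot $J_m=(m-1)A\#-mB$ satisfies $V_0(J_m)\geq m/2$ and $V_0(J_m\#J_m)=0$.
\end{proposition}

For $m=2$ this is the example from the introduction.

\medskip

\noindent{\bf Proof.} For each $a_i=(x,y)$ we have $x+y\geq m^2$, and $x-y=m(2i+1-n)$ is an odd multiple of $m$. Since $m-1$ is odd, any sum $(x,y)$ of $m-1$ of these points has $x+y\geq(m-1)m^2$ and $|x-y|\geq m$. Hence
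$$V_0((m-1)A)\geq\tfrac12\left((m-1)m^2+m\right)=m\tbinom m2+\tfrac m2.$$
Both coordinates of $b_{m-1}$ equal $\binom m2$, so $V_0(mB)\leq m\binom m2$. Subadditivity now gives $V_0(J_m)\geq m/2$.

For the second claim, note that $J_m\#J_m=(n-2)A\#-nB$. It suffices to find a bigraded chain map
$$f:C(B)^{\otimes n}\to C(A)^{\otimes(n-2)}$$
that commutes with the augmentations. Indeed, such a map is a cycle of bigrading $(0,0)$ in $C(J_m\#J_m)$, and it is not null-homotopic after inverting $uv$.

In the target, consider the vertices $a_j^{\otimes(n-2-s)}\otimes a_{j+1}^{\otimes s}$ for $0\leq j,s\leq n-2$. They correspond to the points
$$z(j,s)=(n-2)a_j+s(a_{j+1}-a_j),$$
with $z(j,n-2)=z(j+1,0)$ for $j<n-2$. Consecutive vertices differ in one factor and are joined by an edge. These vertices and edges span a subcomplex $S$ which is a staircase. Thus $S$ is a free resolution of the ideal $\mathcal I$ generated by the $z(j,s)$. If the augmentation of $C(B)^{\otimes n}$ takes values in $\mathcal I$, then the comparison theorem for resolutions lifts it to a chain map into $S$, and this is the map $f$.

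It remains to show that any sum of $n$ of the points $b_i$ is at least as large, in both coordinates, as some $z(j,s)$. Both coordinates of $b_i$ are convex functions of $i$. So we only need to check the sums $(n-r)b_i+rb_{i+1}$, with $0\leq i\leq n-3$ and $0\leq r\leq n$. The identities
$$n\tbinom{i+1}2=(n-2)\tbinom{i+1}2+i(i+1),\qquad n\tbinom{n-1-i}2=(n-2)\tbinom{n-i}2-i(n-1-i)$$
say that $nb_i=z(i,i)$ for $0\leq i\leq n-2$. Starting from $nb_i$ or from $nb_{i+1}$, we find
$$(n-r)b_i+rb_{i+1}=\begin{cases}z(i,i+r)+(0,r)&\text{if }r\leq n-2-i,\\ z(i+1,i+1-n+r)+(n-r,0)&\text{if }r\geq n-1-i.\end{cases}$$
This covers all values of $r$. $\fin$

\subsection{Adding a cable}
To make the slice-torus invariants vanish we subtract a cable of the trefoil, an idea used by Sato in \cite{Sa1}. Let $C_p$ be the $(p,1)$ cable of $T(2,3)$, with $p\geq2$. We need three facts.

First, $V_0(C_p)=V_0(T(2,3))=1$ by Wu's cabling formula \cite{Wu}.

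Second, $V_0(-C_p)=0$. Indeed, the left-handed trefoil is obtained from the unknot by $-1$ surgery on a circle of linking number zero, and hence so is its cable $-C_p$. It follows that $+1$ surgery on $-C_p$ is also $-1$ surgery on a knot in $S^3$, so its correction term is nonnegative.

Third, the maximal Thurston--Bennequin number satisfies $TB(C_p)\geq p-1$. To see this, take $p$ Legendrian pushoffs of a trefoil with $tb=0$ and insert the positive braid $\sigma_1\cdots\sigma_{p-1}$.

\medskip

\noindent{\bf Proof of Theorem~\ref{examples}.} Let $K=J_m\#-C_p$. By Proposition~\ref{torus} and subadditivity,
$$V_0(K)\geq V_0(J_m)-V_0(C_p)\geq\tfrac m2-1$$
and
$$V_0(K\#K)\leq V_0(J_m\#J_m)+2V_0(-C_p)=0.$$
Hence $\delta(Wh(K))=0$ by (\ref{mo}). For fixed $m$ and large $p$ we have
$$TB(-K)\geq TB(-J_m)+TB(C_p)+1\geq0.$$
Livingston and Naik \cite{LN} proved that every integer-valued slice-torus invariant vanishes on the $t$-twisted positive double of $K$ when $t\geq-TB(-K)$. We apply this with $t=0$. In particular $\tau(Wh(K))=0$. Since $Wh(K)$ has genus one, its knot Floer complex is stably equivalent to that of the unknot by \cite[Theorem 1.2]{Sa2}. $\fin$

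\section{Other satellites}

We end with the proof of Theorem~\ref{general}. Mirroring the pattern and the companion changes the signs of $k(P)$ and of $\delta_R(P(K))$. So we may assume that $k=k(P)>0$. We write $O(1)$ for a quantity that is bounded independently of $K$.

Fix coprime $p,q>0$ with $p/q\neq1/(2k)$. Let $W$ be the cobordism of Lemma~\ref{slope}, with the real $\spc$ structure $\ss$ of Lemma~\ref{lift}. The matrix $Q$ does not depend on $K$, so $c_1(\ss)^2-\sgn(W)=O(1)$. On the outgoing end $D(K_{p/q})\#M$, the structure $\ss$ restricts to $(\tt\#\bar\tt)\#\uu$, where $\tt$ is a $\spc$ structure on $K_{p/q}$ and $\uu$ is a real $\spc$ structure on $M$. By Theorem~\ref{kmt}(b) and Proposition~\ref{swap}, the invariant of this end is
$$\tfrac12d(K_{p/q},\tt)+\delta_R(M,\uu).$$
The first term is $-V_0(K)+O(1)$, by (\ref{niwu}) and the inequalities $V_0-j\leq V_j\leq V_0$. The second is $O(1)$, because $M$ is a rational homology sphere which does not depend on $K$.

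If $p/q>1/(2k)$, then $a-b<0$. Theorem~\ref{kmt}(a) applies to $W$ and gives
$$\delta_R(P(K))\leq-V_0(K)+O(1).$$
If $p/q<1/(2k)$, then $a-b>0$. Theorem~\ref{kmt}(a) applies to $-W$, viewed as a cobordism in the opposite direction, and gives
$$-V_0(K)+O(1)\leq\delta_R(P(K)).$$
Choosing one slope of each kind completes the proof.

\end{document}
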